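\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[Chv\'atal-type codegree conditions with constant slack]
{Chv\'atal-type codegree conditions with constant slack for Hamiltonian cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
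Zhang proved that a Chv\'atal-type codegree condition with additive slack $\alpha n$ forces a tight Hamiltonian cycle in a large $n$-vertex $k$-uniform hypergraph. His condition implies that the minimum codegree is at least $\alpha n$. We show that, for every $k\ge3$, this minimum codegree together with a slack of $\alpha^{-K}$ is enough, where $K$ depends only on $k$. Consequently, slack $n^{1-c}$ with $c=c(k)>0$ suffices with no separate assumption on the minimum codegree. We also disprove, for $k=3$, Zhang's conjecture that slack $k-1$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac \cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. P\'osa \cite{Posa} showed that some vertices may have much smaller degree, and Chv\'atal found the best possible condition on the degree sequence.

\begin{theorem}[Chv\'atal \cite{Chvatal}]\label{thm:classic}
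A graph with degrees $d_1\le\dots\le d_n$, where $n\ge3$, is Hamiltonian provided that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ for each $1\le i<n/2$.
\end{theorem}

A $k$-uniform hypergraph, or $k$-graph, is \emph{Hamiltonian} if it has a (tight) Hamiltonian cycle, that is, if its vertices can be arranged on a circle so that any $k$ consecutive ones form an edge. We write $d(S)$ for the number of edges containing a $(k-1)$-set $S$. The least of these numbers is the \emph{minimum codegree} $\delta_{k-1}(G)$. Katona and Kierstead \cite{KK} asked which minimum codegree forces Hamiltonicity. R\"odl, Ruci\'nski and Szemer\'edi showed that the answer is $(1/2+o(1))n$ \cite{RRSApprox}, and found it exactly for $k=3$ and large $n$ \cite{RRS3}. As reported in \cite{Zhang}, the exact answer for every $k$ has been announced by Letzter, Lang, Ranganathan and Sanhueza-Matamala.

The known analogues of the theorems of P\'osa and Chv\'atal have a linear error term. Sch\"ulke \cite{Schuelke} proved a P\'osa-type theorem for $k=3$, and Zhang \cite{Zhang} extended it to a Chv\'atal-type theorem for all $k\ge3$. We state Zhang's condition with the error term as a parameter.

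Let $G$ be a $k$-graph on $[n]$ and put $m=n-k+2$. For a $(k-2)$-set $A$, the \emph{link graph} $L(A)$ has vertex set $[n]\setminus A$, and its edges are the pairs that complete $A$ to an edge of $G$. Let $c_1(A)\le\dots\le c_m(A)$ be its degrees. For a positive integer $t$, called the \emph{slack}, we say that $G$ is \emph{$t$-Chv\'atal} if each $A\in\binom{[n]}{k-2}$ and each integer $1\le i<\min\{\min A,m/2\}$ satisfy at least one of
\begin{gather}
c_i(A)\ge i+t,\tag{$C_1$}\label{c1}\\
\text{at least $i+t$ vertices of $L(A)$ have degree at least $m-i$.}\tag{$C_2$}\label{c2}
\end{gather}

\begin{theorem}[Zhang \cite{Zhang}]\label{thm:zhang}
For fixed $k\ge3$ and $0<\alpha<1/4$, and for all large $n$, every $\lceil\alpha n\rceil$-Chv\'atal $k$-graph on $[n]$ is Hamiltonian.
\end{theorem}

Taking $A=S\setminus\{\min S\}$ and $i=1$ shows that, for $n>k$,
\begin{equation}\label{eq:mindeg}
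\text{every $t$-Chv\'atal $k$-graph $G$ has }\delta_{k-1}(G)\ge t.
\end{equation}
The hypergraphs in Theorem~\ref{thm:zhang} therefore have minimum codegree at least $\alpha n$. Our main result keeps only this consequence of the linear slack, and reduces the slack itself to a constant.

\begin{theorem}[Main]\label{thm:main}
For every $k\ge3$ there is an integer $K$ with the following property. Let $0<\alpha\le1/2$, and let $n\ge t\ge\alpha^{-K}$ be integers. Then every $t$-Chv\'atal $k$-graph $G$ on $[n]$ with $\delta_{k-1}(G)\ge\alpha n$ is Hamiltonian.
\end{theorem}

Since $\alpha$ may depend on $n$, we also obtain a polynomial saving in Theorem~\ref{thm:zhang} with no further hypothesis.

\begin{corollary}[Polynomial saving]\label{cor:poly}
For every $k\ge3$ there is $c>0$ such that, for all large $n$, every $\lceil n^{1-c}\rceil$-Chv\'atal $k$-graph on $[n]$ is Hamiltonian.
\end{corollary}

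\begin{proof}
Take $c=1/(K+1)$ and $\alpha=n^{-c}$. Then $\alpha n=\alpha^{-K}=n^{1-c}$, so Theorem~\ref{thm:main} applies by \eqref{eq:mindeg}.
\end{proof}

The P\'osa-type theorems of \cite{Schuelke,Zhang} improve in the same way.

\begin{corollary}[P\'osa-type]\label{cor:posa}
Let $k\ge3$, let $n$ be large, and let $t$ be an integer. Let $G$ be a $k$-graph on $[n]$ in which $d(S)\ge\min\{\min S,m/2\}+t$ for all $(k-1)$-sets $S$. Then $G$ is Hamiltonian if $t\ge n^{1-c}$. It is also Hamiltonian if $\delta_{k-1}(G)\ge\alpha n$ and $t\ge\alpha^{-K}$ for some $0<\alpha\le1/2$.
\end{corollary}

\begin{proof}
If $i<\min\{\min A,m/2\}$, then each vertex $x\ge i$ of $L(A)$ has degree at least $i+t$. Thus \eqref{c1} holds, and $G$ is $t$-Chv\'atal.
\end{proof}

In particular, minimum codegree $n/2+2^K$ forces Hamiltonicity. This special case is weaker, by an additive constant, than the exact results mentioned above.

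Zhang \cite[Conjecture~4.4]{Zhang} conjectured that all large $(k-1)$-Chv\'atal $k$-graphs are Hamiltonian. This is false, even when the minimum codegree is linear and \eqref{c1} always holds.

\begin{theorem}[Counterexample]\label{thm:counter}
For all large $n$ there is a non-Hamiltonian $3$-graph $G$ on $[n]$ with $\delta_2(G)\ge n/10$ in which $c_i(\{a\})\ge i+2$ for all $a\in[n]$ and $1\le i<\min\{a,(n-1)/2\}$.
\end{theorem}

We do not know whether some larger constant slack suffices without a minimum codegree assumption; see Conjecture~\ref{conj}.

\subsection*{Proof strategy}
Theorem~\ref{thm:zhang} was proved with the Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LSM}. That method needs the hypothesis to pass to random induced subgraphs of bounded order, which fails for sublinear slack. In our setting, deleting boundedly many vertices can even disconnect $G$.

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRSApprox}, arranged so that the slack is needed only to build one cycle of bounded length. A flow argument gives short connecting paths, and a pigeonhole argument then gives each vertex an absorber of bounded size. Almost all other vertices are covered by boundedly many paths that can be inserted directly into the short cycle. We reduce the uncovered set to fewer than $2k-2$ vertices, and exchange these for vertices whose absorbers were prepared in advance.

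\subsection*{Organisation}
Section~\ref{sec:prelim} sets up notation and tools, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:final} we compare it with Theorem~\ref{thm:zhang} and prove Theorem~\ref{thm:counter}.

\section{Preliminaries and boxes}\label{sec:prelim}

Fix $k\ge3$ and put $\ell=k-1$. Implicit constants depend only on $k$. For $x,y\in(0,1/2]$, we write $x\ll y$ if $x\le y^C$ for a sufficiently large $C=C(k)$. We prove Theorem~\ref{thm:main} under the hierarchy
\begin{equation}\label{eq:hier}
\frac1n\ll\frac1t\ll\frac1q\ll\xi\ll\eta\ll\eps\ll\zeta\ll\gamma\ll\rho\ll\frac1\lambda\ll\beta\ll\alpha\le\frac12.
\end{equation}
This loses no generality. Choose $1/\beta,\lambda,1/\rho,\dots,q,t$ in turn as powers of $\lceil1/\alpha\rceil$, with integer exponents depending only on $k$. If $K$ is large, then $1/n\ll1/t$ and the given slack is at least this $t$. Decreasing the slack preserves the hypothesis.

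Until the end of Section~\ref{sec:proof}, $G$ is a $t$-Chv\'atal $k$-graph on $V=[n]$ with $\delta_{k-1}(G)\ge\alpha n$. Every $\ell$-set extends to an edge in at least $\alpha n/2$ ways, even if $2t$ vertices are forbidden. Deleting a set $W$ lowers each degree in a link graph by at most $|W|$, and relabelling the remaining vertices in order increases no label. Hence
\begin{equation}\label{eq:delete}
G-W\text{ is $(t-|W|)$-Chv\'atal whenever }|W|<t.
\end{equation}

A \emph{walk} is a sequence of vertices in which any $k$ consecutive terms form an edge. A \emph{path} is a walk with at least $\ell$ terms, all distinct, and its \emph{order} is the number of terms. A \emph{state} is a sequence of $\ell$ distinct vertices. A path runs from its first state to its last state, and these are its \emph{ends}. A subpath of a path or cycle may be replaced by any path with the same ends, provided no vertex becomes repeated. We write concatenation as juxtaposition, and treat sequences as sets when convenient.

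A \emph{fractional matching} gives nonnegative weights to edges, with total at most $1$ at each vertex. A \emph{fractional cover} gives weights in $[0,1]$ to vertices, with total at least $1$ on each edge. The \emph{size} of either is its total weight. By duality, the maximum size of a fractional matching is the minimum size of a fractional cover.

A hypergraph is \emph{linear} if any two edges share at most one vertex. We need the following weak form of a theorem of Molloy and Reed.

\begin{theorem}[Molloy and Reed \cite{MR}]\label{thm:MR}
If $\Delta$ is sufficiently large in terms of $k$, then the edges of every linear $k$-graph of maximum degree at most $\Delta$ can be partitioned into at most $\Delta+\Delta^{1-1/(2k)}$ matchings.
\end{theorem}

An \emph{$h$-box} is an $h\times k$ array of distinct vertices such that every choice of one entry from each column is an edge. Thus a $1$-box is an ordered edge. We regard a box as a path by reading it row by row. Boxes \emph{stack} if writing them one below another gives a box. A \emph{mixture} of several $h$-boxes is an array whose $j$th column is, for each $j$, the $j$th column of one of them. Part (i) below is the standard count of complete partite subgraphs, which goes back to Erd\H os \cite{Erdos}.

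\begin{lemma}[Boxes]\label{lem:box}
Let $h\le3$, $g\le2k$ and $\sigma\ge1/q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every family $\cF$ of at least $\sigma n^{hk}$ $h$-boxes contains at least $\frac12\sigma^{g^k}n^{ghk}$ ordered $g$-tuples that stack and have all their mixtures in $\cF$.
\item All but at most $\sigma n^{hk}$ of the $h$-boxes stack with at least $\frac12\sigma^{4^k}n^{3k}$ different $3$-boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\cF$ as a subset of $(V^h)^k$, and choose $g$ arrays independently and uniformly. Applying Jensen's inequality once for each column shows that all mixtures lie in $\cF$ with probability at least $\sigma^{g^k}$. The arrays then stack unless a vertex is repeated, which has probability $O(1/n)$. This proves (i).

If (ii) fails, apply (i) with $g=4$ to the exceptional boxes. One of them begins at least $\frac12\sigma^{4^k}n^{3hk}$ of the resulting $4h$-boxes. The three rows following it take at least $\frac12\sigma^{4^k}n^{3k}$ values, a contradiction.
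\end{proof}

We call a $3$-box a \emph{block}. Its \emph{pivot} is the first entry of its middle row. A vertex $v$ \emph{fits} a block $B$ if $v\notin B$ and replacing the pivot by $v$ gives a block. This replacement does not change the ends of $B$. We call $u$ a \emph{twin} of $v$ if $v$ fits at least $\beta n^{3k-1}$ blocks with pivot $u$. This relation is symmetric.

\begin{lemma}[Twins]\label{lem:twins}
Every vertex $v$ fits at least $2\beta n^{3k}$ blocks and has at least $\beta n$ twins.
\end{lemma}

\begin{proof}
There are at least $(\alpha n/2)^k$ ordered edges $(u,w_2,\dots,w_k)$ avoiding $v$ for which $\{v,w_2,\dots,w_k\}$ is also an edge. Apply Lemma~\ref{lem:box}(i) to them with $g=3$. The vertex $v$ fits every resulting block, which gives the first assertion. At most $\beta n^{3k}$ of these blocks have a pivot that is not a twin of $v$, and each vertex is the pivot of at most $n^{3k-1}$ blocks. The second assertion follows.
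\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Connectivity}

The first lemma is a variant of \cite[Lemmas~3.1 and~3.4]{Zhang}, and its proof follows Zhang's. By \eqref{eq:delete}, it applies to $G-W$ whenever $|W|\le t-2$.

\begin{lemma}[Connectivity]\label{lem:conn}
Let $H$ be a sufficiently large $2$-Chv\'atal $k$-graph. Any ordered edge of $H$ can be transformed into any other through ordered edges of $H$, changing one coordinate at a time.
\end{lemma}

\begin{proof}
In this proof let $m=|V(H)|-k+2$ and $U=\{v\in V(H):v\ge m/2\}$. For $A\in\binom U{k-2}$, Theorem~\ref{thm:classic} applies both to $L(A)$ and to $L(A)$ with one vertex deleted. So $L(A)$ is Hamiltonian and has an odd cycle.

Call two $\ell$-sets \emph{linked} if they are joined by a sequence of $\ell$-sets in which consecutive members lie in a common edge. The graphs $L(A)$ above are connected, so all $\ell$-subsets of $U$ are linked. Now let $S\not\subseteq U$ be an $\ell$-set. Put $j=\min S$ and $A=S\setminus\{j\}$, and let $I$ be the component of $j$ in $L(A)$. If $I\subseteq[j]$, then $i=|I|<\min\{\min A,m/2\}$. Moreover $c_i(A)\le i-1$ and $c_m(A)\le m-i-1$, contrary to \eqref{c1} and \eqref{c2}. Hence $S$ is linked to an $\ell$-set with a larger sum. Repeating this, we see that all $\ell$-sets are linked. So any ordered edge can be transformed into some ordering of any given edge.

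It remains to find one edge whose orderings can all be transformed into each other. For $A\in\binom U{k-2}$ we have $|U\setminus A|>m/2$, so a Hamiltonian cycle of $L(A)$ has two consecutive vertices in $U$. Thus $H$ has an edge $e\subseteq U$. For distinct $x,y\in e$, the graph $L(e\setminus\{x,y\})$ has a closed walk of odd length beginning with $xy$. Follow it, changing the coordinates of $x$ and $y$ alternately. This transposes $x$ and $y$, and transpositions generate all orderings of $e$.
\end{proof}

To pass from walks to short paths, we use a digraph $D(H)$, where $H=G-W$ and $|W|\le t-2$. Its \emph{nodes} are the pairs $(S,r)$, with $S$ a state of $H$ and $r\in\mathbb Z_k$. For each ordered edge $(v_1,\dots,v_k)$ and each $r$, it has an arc
\[
((v_1,\dots,v_{k-1}),r)\longrightarrow((v_2,\dots,v_k),r+1).
\]
The in-degree and out-degree of $(S,r)$ both equal the codegree of $S$ in $H$, which is at least $\alpha n/2$.

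The digraph $D(H)$ is strongly connected. Indeed, let $S,T$ be states and $j\in[k]$. Extend $S$ by $j$ vertices to a walk ending in an ordered edge $e_0$. By Lemma~\ref{lem:conn}, there are ordered edges $e_1,\dots,e_p$, each differing from the previous one in one coordinate, such that $e_p$ ends in $T$. Then $e_0e_1\cdots e_p$ is a walk, so we get from $S$ to $T$ in $j+kp$ steps.

The \emph{forward} and \emph{backward random walks} on $D(H)$ move to a uniformly chosen out-neighbour and in-neighbour, respectively. A directed walk with $\ell$ arcs is determined by its first and last nodes. Hence, from any starting node,
\begin{equation}\label{eq:atom}
\text{either random walk is at a given node at time $\ell$ with probability at most }(\alpha n/2)^{-\ell}.
\end{equation}
Put $\theta=1/(2\ell)$. A node is \emph{fed} by a set $\cA$ of nodes if the backward random walk from it visits $\cA$ at one of the times $0,\dots,\ell$ with probability at least $\theta^\ell/2$.

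\begin{lemma}[Growth]\label{lem:growth}
Let $\cA$ be a nonempty set of nodes of $D(H)$ that omits at least $\beta n^\ell$ nodes. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At least $\beta n^\ell$ nodes outside $\cA$ are fed by $\cA$.
\item There is an arc $xy$ such that $x$ is fed by $\cA$, and at least $\beta n^\ell$ nodes outside $\cA$ can be reached from $y$ in exactly $\ell$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (a) fails. Start with $\cI=\cA$. As long as some node outside $\cI$ has at least a $\theta$-fraction of its in-neighbours in $\cI$, add it to $\cI$.

We show by induction that every node of $\cI$ is fed by $\cA$. Suppose this holds just before $x$ is added. Then $|\cI\setminus\cA|<\beta n^\ell$ at that moment. With probability at least $\theta^\ell$, the backward walk from $x$ either visits $\cA$ by time $\ell$ or is in $\cI\setminus\cA$ at time $\ell$. By \eqref{eq:atom}, the latter event has probability at most $\beta(2/\alpha)^\ell\le\theta^\ell/2$. So $x$ is fed by $\cA$.

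In particular, the final set $\cI$ omits some node. By strong connectivity, the set $\cN$ of nodes outside $\cI$ with an in-neighbour in $\cI$ is nonempty. Let $\pi$ be the distribution on nodes proportional to degree, and let $(X_j)$ be the forward walk started from $\pi$. Since in-degrees equal out-degrees, each $(X_{j-1},X_j)$ is a uniformly random arc, and as many arcs enter $\cI$ as leave it. No node of $\cN$ can be added to $\cI$, so
\[
\Pr(X_{j-1}\notin\cI,\ X_j\in\cI)=\Pr(X_0\in\cI,\ X_1\in\cN)<\theta\,\pi(\cN).
\]
Summing over $j\in[\ell]$ gives $\Pr(X_0\in\cN,\ X_\ell\in\cI)<\pi(\cN)/2$. Thus, for some $y\in\cN$, the forward walk from $y$ is outside $\cI$ at time $\ell$ with probability more than $1/2$. By \eqref{eq:atom}, it can reach at least $\frac12(\alpha n/2)^\ell\ge\beta n^\ell$ nodes outside $\cI$ at that time. Any in-neighbour $x\in\cI$ of $y$ now gives (b).
\end{proof}

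\begin{lemma}[Connecting]\label{lem:connect}
Let $S_0,T_0$ be disjoint states, let $W^*$ be a set of at most $t/4$ other vertices, and let $r_0\in\mathbb Z_k$. Then $G-W^*$ contains a path from $S_0$ to $T_0$ whose order is at most $\lambda$ and congruent to $r_0$ modulo $k$.
\end{lemma}

\begin{proof}
Let $H=G-W^*-T_0$. For $j=1,2,\dots$ we construct a set $F_j\supseteq S_0$ of at most $kj$ vertices of $H$, and a set $\cA_j$ of at least $j\beta n^\ell/2$ nodes of $D(H-F_j)$, with the following property.
\begin{itemize}
\item[$(*)$] If $(T,r)\in\cA_j$, and $W$ is disjoint from $F_j\cup T$ with $|W|\le\lambda-2kj$, then $H-W$ has a path from $S_0$ to $T$ whose order is at most $2kj$ and congruent to $r$.
\end{itemize}
There are at most $kn^\ell$ nodes, so the construction must stop at some $j\le2k/\beta$. In particular, $2k(j+1)\le\lambda$ throughout. To begin, let $F_1=S_0$, and let $\cA_1$ consist of the nodes $(T,2\ell)$ for which $S_0T$ is a path in $H$. There are at least $(\alpha n/2)^\ell$ of them.

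Suppose first that $\cA_j$ omits fewer than $\beta n^\ell$ nodes of $D(H-F_j)$. At least $(\alpha n/2)^\ell$ states $T$ of $H-F_j$ make $TT_0$ a path, so one of them has $(T,r_0-\ell)\in\cA_j$. Applying $(*)$ with $W=\emptyset$ and appending $T_0$ finishes the proof.

Otherwise Lemma~\ref{lem:growth} applies, and we use it to continue the construction.

\begin{claim}
If $(S,r)$ is fed by $\cA_j$, and $W$ is disjoint from $F_j\cup S$ with $|W|\le\lambda-2kj-k$, then $H-W$ has a path from $S_0$ to $S$ whose order is at most $2kj+k$ and congruent to $r$.
\end{claim}

Indeed, the first $\ell$ backward steps from $(S,r)$ repeat a vertex or use a vertex of $W$ with probability $O(\lambda/(\alpha n))<\theta^\ell/2$. So for some $0\le i\le\ell$ there is a path $P$ of order $\ell+i$ in $H-F_j-W$, running from a state $T$ with $(T,r-i)\in\cA_j$ to $S$. Apply $(*)$ to this node and the set $W\cup(P\setminus T)$, and continue along $P$. This proves the claim.

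In case (a) of Lemma~\ref{lem:growth}, let $F_{j+1}=F_j$, and let $\cA_{j+1}$ consist of all nodes fed by $\cA_j$. The claim gives $(*)$.

In case (b), write $x=(S,r)$, and let $e=Sv$ be the ordered edge defining the arc $xy$. Put $F_{j+1}=F_j\cup e$. To form $\cA_{j+1}$, add to $\cA_j$ the nodes reachable from $y$ in exactly $\ell$ steps, and discard the $O(n^{\ell-1})$ nodes whose states meet $e$. The old nodes still satisfy $(*)$. A new node has the form $(T,r)$, where $SvT$ is a path. Given $W$ as in $(*)$ for $j+1$, apply the claim to $x$ and $W\cup\{v\}\cup T$, and append $vT$. This verifies $(*)$.

In both cases $|\cA_{j+1}|\ge|\cA_j|+\beta n^\ell/2$, as required.
\end{proof}

Using Lemma~\ref{lem:connect} repeatedly, we can \emph{chain} $p$ disjoint paths into one path, or one cycle, containing them as subpaths. This takes at most $p\lambda$ new vertices, which can be chosen outside a prescribed set. Whenever we chain paths, at most $t/4$ vertices will be used or forbidden in total.

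\subsection{Absorbers}

Let $X,Y,Z$ be disjoint vertex sets. An \emph{$(X,Y)$-switch} with \emph{body} $Z$ is a pair of paths with the same ends, the first on $Z\cup X$ and the second on $Z\cup Y$. The ends necessarily lie in $Z$. The \emph{size} of the switch is $|Z|$, and it \emph{avoids} $W$ if $Z\cap W=\emptyset$. An \emph{absorber} for $Y$ is an $(\emptyset,Y)$-switch. When chaining switches, we always choose the new vertices outside all their paths. Switches between single vertices play the role of reachability in the work of Lo and Markstr\"om \cite{LM} and Han \cite{Han}.

\begin{lemma}[Edge absorbers]\label{lem:edge}
There is a set $W_0$ of at most $t/8$ vertices such that, for every edge $e$ of $G-W_0$ and every set $W$ with $|W|\le3\sqrt t$, there is an absorber for $e$ of size at most $\lambda^2$ avoiding $W$.
\end{lemma}

\begin{proof}
Call an edge $e$ \emph{bad} if some set $W_e$ of at most $3\sqrt t$ vertices meets the body of every absorber for $e$ of size at most $\lambda^2$. Choose bad edges one at a time, each disjoint from $e\cup W_e$ for all earlier choices $e$. Stop when this is impossible or when $\lambda$ edges have been chosen. Let $W_0$ be the union of the sets $e\cup W_e$ over the chosen edges, so that $|W_0|\le\lambda(3\sqrt t+k)\le t/8$. If fewer than $\lambda$ edges were chosen, then $G-W_0$ has no bad edge and we are done. Suppose that $\lambda$ were chosen, and order each of them.

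Read indices modulo $k$. A \emph{frame} for $(v_1,\dots,v_k)$ is a tuple of $4k$ pairwise disjoint states $R_i,R_i',U_i,U_i'$ $(i\in\mathbb Z_k)$ outside $W_0$ such that
\[
R_i\,v_{i+1}\cdots v_{i+\ell}\,R_i'\qquad\text{and}\qquad U_i\,v_i\,U_i'
\]
are paths for all $i$. Choosing vertices greedily shows that each chosen edge has at least $(\alpha n/2)^{4k\ell}$ frames. Since $\lambda(\alpha/2)^{4k\ell}>k$, some $k+1$ chosen edges share a frame. Let $e=(v_1,\dots,v_k)$ be the earliest of them, and let $(w^i_1,\dots,w^i_k)$, for $i\in\mathbb Z_k$, be the others. These other edges avoid $e\cup W_e$.

By Lemma~\ref{lem:box}(i), there is a $2k$-box avoiding $W_0$ and the frame. Call its rows $a_i,b_i$ $(i\in\mathbb Z_k)$. Lemma~\ref{lem:connect} gives disjoint paths $Q_i$ of order at most $\lambda+1$ that begin with $R_i'$, end with $a_i$, and otherwise avoid $W_0$, the frame and the box. Each of the following two lines lists $2k$ disjoint paths:
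\begin{align*}
&R_i\,w^i_{i+1}\cdots w^i_{i+\ell}\,Q_i\,b_i, && U_i\,w^i_i\,U_i' &&(i\in\mathbb Z_k);\\
&R_i\,w^i_{i+1}\cdots w^i_{i+\ell}\,w^i_i\,Q_{i+1}\,b_i, && U_i\,v_i\,U_i' &&(i\in\mathbb Z_k).
\end{align*}
For the second line, note that $w^i_i=w^i_{i+\ell+1}$, so the state preceding $Q_{i+1}$ may be followed by $R'_{i+1}$. Corresponding paths in the two lines have the same ends. The second line covers exactly the vertices of the first together with $e$.

Chain the paths of the first line using new vertices outside $W_0$. The result is an absorber for $e$ of size $O(\lambda)\le\lambda^2$ avoiding $W_e$, a contradiction.
\end{proof}

We fix this set $W_0$ for the next two lemmas.

\begin{lemma}[Exchange]\label{lem:exchange}
For all distinct vertices $u,v$ and every set $W$ with $|W|\le2\sqrt t$, there is a $(\{u\},\{v\})$-switch of size at most $\lambda^3$ avoiding $W$.
\end{lemma}

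\begin{proof}
Put $x_0=u$ and $F_0=W_0\cup W\cup\{u,v\}$. Given $x_0,\dots,x_j$ and $F_j$, let $N_j$ be the set of vertices that are a twin of at least one of $x_0,\dots,x_j$. Let $I_j$ consist of the vertices outside $F_j$ that lie in $N_j$ or have at least $\beta n/2$ twins in $N_j$. By Lemma~\ref{lem:twins}, $I_j\ne\emptyset$.

Suppose $I_j\ne V\setminus F_j$. Apply Lemma~\ref{lem:conn} in $G-F_j$ to two ordered edges whose first coordinates lie inside and outside $I_j$, respectively. At some step the first coordinate leaves $I_j$. This gives edges $S_{j+1}\cup\{y_{j+1}\}$ and $S_{j+1}\cup\{x_{j+1}\}$ of $G-F_j$ with $y_{j+1}\in I_j$ and $x_{j+1}\notin I_j$. Add their vertices to $F_j$ to obtain $F_{j+1}$. As $x_{j+1}\notin I_j$, we have $|N_{j+1}|\ge|N_j|+\beta n/2$. So the process stops at some $p\le2/\beta$, with $I_p=V\setminus F_p$, and $|F_j|\le t/4$ throughout.

Choose a twin $y_{p+1}\notin F_p$ of $v$. For $1\le j\le p+1$, either $y_j\in N_{j-1}$, or $y_j$ has at least $\beta n/2$ twins in $N_{j-1}$. In the latter case choose one such twin $z_j$, keeping these choices distinct and outside $F_p\cup\{y_{p+1}\}$. Start at $v$ and move to $y_{p+1}$. From $y_j$ move, through $z_j$ if necessary, to some $x_i$ with $i<j$, and from $x_i$ move to $y_i$ unless $i=0$. In reverse order, this is a sequence of distinct vertices
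\[
u=w_0,w_1,\dots,w_a=v,\qquad a\le3p+3.
\]
Consecutive terms are twins or form a pair $y_j,x_j$. The sets $S_j$ are pairwise disjoint and avoid the sequence. Both they and the inner terms of the sequence avoid $W$.

For each $i\in[a]$ we find a $(\{w_{i-1}\},\{w_i\})$-switch. For twins, take a block with pivot $w_{i-1}$ that $w_i$ fits. Its other entries can avoid any $t$ given vertices. For a pair $y_j,x_j$, chain absorbers for the edges $S_j\cup\{y_j\}$ and $S_j\cup\{x_j\}$, given by Lemma~\ref{lem:edge}. Absorbing one edge or the other gives a switch whose body contains $S_j$.

Choose these switches in turn, with bodies that are pairwise disjoint and avoid $W\cup\{w_0,\dots,w_a\}$. This never requires forbidding more than $3\sqrt t$ vertices. Now chain them. Apart from the bodies and connecting vertices, their first paths cover $w_0,\dots,w_{a-1}$ and their second paths cover $w_1,\dots,w_a$. We obtain a $(\{u\},\{v\})$-switch of size $O(\lambda^2/\beta)\le\lambda^3$.
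\end{proof}

\begin{lemma}[Vertex absorbers]\label{lem:vertex}
For every vertex $v$ and every set $W$ with $|W|\le\sqrt t$, there is an absorber for $\{v\}$ of size at most $\lambda^5$ avoiding $W$.
\end{lemma}

\begin{proof}
All new vertices below are chosen outside $W\cup\{v\}$ and outside everything chosen earlier. By Lemma~\ref{lem:connect}, there are two paths of order at most $\lambda$ that have the same ends, are otherwise disjoint, and have orders $0$ and $1$ modulo $k$. They form an $(X,Y)$-switch with $|Y|\equiv|X|+1\pmod k$. We can add a new edge of $G-W_0$ to $X$ or to $Y$ by chaining on an absorber for it. Doing so at most $\lambda$ times, we arrange that $|Y|=|X|+1\le\lambda+1$.

Take a bijection $\varphi\colon Y\to X\cup\{v\}$. For each $y\in Y$, chain on a $(\{y\},\{\varphi(y)\})$-switch from Lemma~\ref{lem:exchange}. Apart from the bodies and connecting vertices, the first paths of all our switches cover $X\cup Y$, and the second paths cover $Y\cup X\cup\{v\}$. This is an absorber for $\{v\}$ of size $O(\lambda^4)\le\lambda^5$.
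\end{proof}

We can afford only boundedly many vertex absorbers. To shrink a larger uncovered set, we adapt the absorbers for near-perfect matchings from \cite{RRSMatch}. Let $\mathbf v=(v_1,\dots,v_{2\ell})$ be a sequence of distinct vertices. Consider a tuple $(B_1,\dots,B_{2\ell},B,B',B'')$ of $2k+1$ blocks. Let $u_i$ be the pivot of $B_i$, and let $(x_1,\dots,x_k)$ be the middle row of $B$. The tuple is a \emph{reducer} for $\mathbf v$ if each $v_i$ fits $B_i$, and
\[
e'=(u_1,\dots,u_\ell,x_1)\quad\text{and}\quad e''=(u_{\ell+1},\dots,u_{2\ell},x_2)
\]
are ordered edges that stack with $B'$ and $B''$, respectively.

Suppose these blocks are disjoint subpaths of a cycle that avoids $\mathbf v$. To \emph{apply} the reducer, replace each $u_i$ by $v_i$, delete the middle row of $B$, and insert $e'$ and $e''$ after the first rows of $B'$ and $B''$. All ends are preserved. The cycle gains $v_1,\dots,v_{2\ell}$ and loses $x_3,\dots,x_k$, so its length grows by $k$.

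\begin{lemma}[Reducers]\label{lem:reducer}
Every such sequence $\mathbf v$ has at least $\rho n^{3k(2k+1)}$ reducers.
\end{lemma}

\begin{proof}
Greedily choose distinct vertices $u_1,\dots,u_{2\ell},x_1,\dots,x_k$ so that $u_i$ is a twin of $v_i$, and $e'$, $e''$ and $(x_1,\dots,x_k)$ are ordered edges. As $k\ge3$, there are at least $(\beta n/2)^{3k-2}$ choices. Put $\sigma=(\beta/2)^{3k-2}/6$ and $\sigma'=\frac12\sigma^{4^k}$. By Lemma~\ref{lem:box}(ii), for at least $3\sigma n^{3k-2}$ of the choices, each of the three edges stacks with at least $\sigma'n^{3k}$ blocks.

For each such choice there are at least $\beta n^{3k-1}$ options for each $B_i$, at least $\sigma'n^{2k}$ for $B$, and at least $\sigma'n^{3k}$ for each of $B'$ and $B''$. The blocks determine all $u_i$ and $x_i$. So there are at least $3\sigma\beta^{2\ell}(\sigma')^3n^{3k(2k+1)}\ge\rho n^{3k(2k+1)}$ reducers.
\end{proof}

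\subsection{Space}

The next lemma is a robust form of \cite[Lemma~3.3]{Zhang}. For $k\ge3$, Zhang's duality argument has a constant factor to spare. This allows us to delete far more than $t$ vertices.

\begin{lemma}[Space]\label{lem:space}
Let $R\subseteq V$ with $|R|\le\alpha n/40$, and put $N=n-|R|$. Then $G-R$ has a fractional matching of size at least $N/k-2\zeta n$ in which all weights are at most $\eps^{-1}n^{1-k}$.
\end{lemma}

\begin{proof}
Let $H$ be obtained from $G-R$ by deleting at most $\eps n^k$ edges.

\begin{claim}
Let $J,Z\subseteq V(H)$, where $j=|J|$ satisfies $\zeta N\le j\le\lceil N/2\rceil$ and $|Z|\le3j/4$. Then $H$ has an edge $S\cup\{u\}$ with $S\in\binom J\ell$ and $u\notin Z$.
\end{claim}

Since $\eps\ll\zeta$, it suffices to find $\Omega(j^k)$ such edges in $G-R$. If $j\le\alpha n/2$, then $|Z\cup R|\le\alpha n/2$, so every $S\in\binom J\ell$ has at least $\alpha n/2\ge j$ suitable extensions.

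If $j>\alpha n/2$, then $|Z\cup R|\le0.8j$. Put $i=\lfloor0.9j\rfloor<m/2$. There are $\Omega(j^{k-2})$ sets $A\in\binom J{k-2}$ with $\min A>i$. If \eqref{c1} holds for $A$ and $i$, then at least $j/20$ vertices of $J\setminus A$ have degree at least $i$ in $L(A)$. Each has at least $j/20$ neighbours outside $Z\cup R$. If \eqref{c2} holds, then at least $j/20$ vertices outside $Z\cup R$ have degree at least $m-i$ in $L(A)$. Each has at least $j/20$ neighbours in $J\setminus A$. Every edge is counted $O(1)$ times, and the claim follows.

Let $w$ be a fractional cover of $H$. List the vertices as $v_1,\dots,v_N$ in nondecreasing order of weight, and put $x(s)=w(v_{\lceil sN\rceil})-1/k$ for $0<s\le1$. The claim, applied to the first $\lceil sN\rceil$ and the last $\lfloor3sN/4\rfloor$ vertices, gives
\begin{equation}\label{eq:cover}
\ell\,x(s)+x(1-3s/4)\ge0\qquad(\zeta\le s\le1/2).
\end{equation}
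Write $x=x^+-x^-$ for the decomposition into positive and negative parts, and put $I=\int_0^{1/2}x^-$. The function $x$ is nondecreasing, so \eqref{eq:cover} at $s=1/2$ gives $x(5/8)\ge0$, and hence $\int_0^1x^-\le5I/4$. As $\ell\ge2$, \eqref{eq:cover} also gives $x^+(1-3s/4)\ge2x^-(s)$, and hence $\int_0^1x^+\ge\frac32(I-\zeta)$. Therefore $w$ has size
\[
\frac Nk+N\int_0^1x\ \ge\ \frac Nk-2\zeta n.
\]

By duality, $H$ has a fractional matching of at least this size. Taking a basic optimal solution, we may assume that its support has at most $N$ edges. Deleting these supports in turn, we find $\lceil\eps n^{k-1}\rceil$ such fractional matchings in $G-R$ with disjoint supports. Their average is as required.
\end{proof}

Call a random family $\cM$ of $h$-boxes \emph{spread} if
\[
\Pr(\cF\subseteq\cM)\le(\eps^{-2}n^{1-hk})^{|\cF|}
\]
for every family $\cF$ of $h$-boxes. We round the fractional matching by random sparsification, in the manner of \cite{AFHRRS}.

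\begin{lemma}[Matching]\label{lem:matching}
If $|R|\le\alpha n/40$, then there is a spread random family of ordered edges of $G-R$ which, with probability at least $1/2$, contains a matching covering all but $O(\zeta n)$ vertices of $G-R$.
\end{lemma}

\begin{proof}
Take $N$ and a fractional matching $\mu$ from Lemma~\ref{lem:space}. Select each edge $e$ independently with probability $\mu(e)/\eps$, and order it increasingly. The resulting family is spread. The degree of each vertex in it has mean and variance at most $1/\eps$.

Discard each selected edge that contains a vertex of degree above $(1+\zeta)/\eps$ or shares two vertices with another selected edge. By Chebyshev's inequality and a union bound, the probability that an edge is discarded, given that it is selected, is
\[
O\bigl(\eps\zeta^{-2}+\eps^{-2}n^{-1}\bigr)\le\zeta/10.
\]
Apply Chebyshev's inequality to the number of selected edges and Markov's inequality to the number discarded. With probability at least $1/2$, at least $(N/k-4\zeta n)/\eps$ edges remain. They form a linear $k$-graph, which Theorem~\ref{thm:MR} partitions into at most $(1+2\zeta)/\eps$ matchings. The largest has at least $N/k-O(\zeta n)$ edges.
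\end{proof}

\subsection{Insertion}

We now choose the boundedly many blocks into which all long paths will be inserted.

\begin{lemma}[Anchors]\label{lem:anchors}
There is a family $\cB$ of at most $q$ pairwise disjoint blocks such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item all but at most $\xi n$ vertices fit at least $1/\xi$ members of $\cB$;
\item all but at most $\xi n^{2k}$ of the $2$-boxes stack with at least $1/\xi$ members of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $q$ independent uniform $3\times k$ arrays, and let $\cB$ consist of those that are blocks. They are pairwise disjoint with probability $1-O(q^2/n)$. A given vertex fits a random array with probability at least $2\beta$. By Lemma~\ref{lem:box}(ii), with at most $\xi n^{2k}/2$ exceptions, a given $2$-box stacks with a random array with probability at least $\frac12(\xi/2)^{4^k}$. By Chernoff's bound, each vertex and each non-exceptional $2$-box has fewer than $1/\xi$ successes with probability at most $\xi/20$. Markov's inequality now shows that all requirements hold simultaneously with positive probability.
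\end{proof}

Fix $\cB$ and call its members \emph{anchors}. Call a vertex \emph{good} if it fits at least $1/\xi$ anchors, and a $2$-box \emph{good} if it stacks with at least $1/\xi$ anchors. A path is \emph{insertable} if its first $k$ vertices and its last $k$ vertices are the two rows of a good $2$-box. If such a path is disjoint from an anchor that stacks with this $2$-box, then it can be inserted after the first row of the anchor. The result is a path with the same ends as the anchor.

The next proof counts independent sets by the method of Kleitman and Winston \cite{KW}.

\begin{lemma}[Insertion]\label{lem:insert}
Let $h\in\{1,3\}$, and let $\cM$ be a spread random family of $h$-boxes. With probability at least $0.9$, the following holds. In every subfamily of $\cM$ consisting of pairwise disjoint boxes, all but at most $\zeta n$ members can be concatenated into at most $1/(4\xi)$ disjoint insertable paths.
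\end{lemma}

\begin{proof}
Put $N=n^{hk}$, $\tau=\eta^{2^k}/4$ and $b=2/\tau$. Define a graph $\Gamma$ on the $h$-boxes by joining two of them if they stack and each row of one forms a good $2$-box with each row of the other. By Lemmas~\ref{lem:box}(i) and~\ref{lem:anchors}(ii), every family of at least $\eta N$ boxes contains at least $(2\tau-9\xi)N^2\ge\tau N^2$ ordered adjacent pairs. Consequently, in any family $\cF$ of $h$-boxes, fewer than $\eta N$ members have fewer than $\tau N$ neighbours in $\cF$.

Call a sequence of $b$ boxes \emph{independent} if its terms are distinct and pairwise nonadjacent. Build such a sequence term by term, and let $\cF$ be the family of boxes still available. At most $1/\tau=b/2$ steps choose a box with at least $\tau N$ neighbours in $\cF$, because these neighbours become unavailable. Each other step has fewer than $\eta N$ options. So there are at most $2^b\eta^{b/2}N^b$ independent sequences. Since $\cM$ is spread, Markov's inequality shows that with probability at least $0.9$ it contains at most
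\[
10\bigl(2\sqrt\eta\,\eps^{-2}n\bigr)^b<(\zeta n)^b/2
\]
of them. Assume that this holds.

Let $\cM'\subseteq\cM$ have at least $\zeta n$ members, and let $d$ be the average degree of $\Gamma[\cM']$. A uniformly random sequence of $b$ members of $\cM'$ fails to be independent with probability more than $1/2$. Hence $\binom b2(d+1)/|\cM'|>1/2$, which gives $d\ge\zeta n/(2b^2)$. So $\Gamma[\cM']$ has a subgraph of minimum degree at least $\zeta n/(4b^2)$, and therefore a cycle of at least that length.

A subfamily of pairwise disjoint boxes has at most $n$ members. Remove such cycles from it until fewer than $\zeta n$ members remain. This produces at most $4b^2/\zeta\le1/(4\xi)$ cycles. Concatenating the boxes along one of them gives a path in $G$. It is insertable because its first and last boxes are adjacent in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build the cycle in five steps.

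\emph{Step 1: a short cycle.} By Lemma~\ref{lem:vertex}, choose an absorber for the pivot of each anchor, with bodies disjoint from each other and from all anchors. This is possible because $q(3k+\lambda^5)\le\sqrt t$. Chain the anchors and the first paths of these absorbers into a cycle $C_0$ with at most $t/4$ vertices.

\emph{Step 2: adding reducers.} Put $s=\lceil\gamma n\rceil$. Sample $s$ tuples, each consisting of $2k+1$ arrays of shape $3\times k$, with all entries independent and uniform. The sampled arrays that are blocks form a spread family, since $(2k+1)s\le n$. Each of the following holds with probability at least $0.9$.
\begin{itemize}
\item This family satisfies the conclusion of Lemma~\ref{lem:insert}.
\item Every sequence $\mathbf v$ of $2\ell$ distinct vertices has at least $\rho s/2$ reducers among the sampled tuples. This follows from Lemma~\ref{lem:reducer}, Chernoff's bound and a union bound.
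\item At most $\rho s/8$ sampled arrays meet $C_0$ or another sampled array. Indeed, the expected number of such arrays is $O(\gamma s)$.
\end{itemize}
Fix an outcome with all three properties, and discard the arrays counted in the last one. Concatenate all but at most $\zeta n\le\rho s/8$ of the remaining blocks into at most $1/(4\xi)$ insertable paths, and insert these into distinct anchors. We obtain a cycle $C_1$ with $O(\gamma n)\le\alpha n/40$ vertices. Call a sampled tuple \emph{present} if all its arrays are among the blocks just inserted. Every $\mathbf v$ has at least $\rho s/4$ present reducers.

\emph{Step 3: covering most vertices.} Apply Lemma~\ref{lem:matching} with $R=V(C_1)$. With positive probability, the random family contains the stated matching and also satisfies the conclusion of Lemma~\ref{lem:insert}. So all but $O(\zeta n)$ vertices of $G-R$ can be covered by at most $1/(4\xi)$ disjoint insertable paths in $G-R$. Insert these into distinct unused anchors. The cycle now misses $O(\zeta n)$ vertices, and at most $1/(2\xi)$ anchors have been used.

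\emph{Step 4: reducing the uncovered set.} While the cycle misses at least $2\ell$ vertices, choose $2\ell$ of them and apply an unused present reducer. Each application lengthens the cycle by $k$ and affects no other present tuple. There are at most $O(\zeta n)\le\rho s/8$ applications, so a reducer is always available. At the end, fewer than $2\ell$ vertices are uncovered.

\emph{Step 5: the last vertices.} Treat the uncovered vertices $v$ in turn. Extend $v$ to any sequence $\mathbf v$ of $2\ell$ distinct vertices with $v_1=v$. At least $\rho s/8-2\ell>\xi n$ present reducers for $\mathbf v$ are unused. Their first blocks have distinct pivots, so one of these blocks has a good pivot $u$. Since $1/\xi>1/(2\xi)+2\ell$, the vertex $u$ fits an unused anchor, with pivot $w$ say. Put $v$ in the place of $u$, put $u$ in the place of $w$, and absorb $w$ with its absorber from Step~1. Regard the reducer and the anchor as used. The cycle has gained $v$ and lost nothing.

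After the last such operation, the cycle is Hamiltonian.
\end{proof}

\section{Further discussion}\label{sec:final}

\subsection{Comparison between Theorems~\ref{thm:main} and~\ref{thm:zhang}}

A standard parity construction shows that Theorem~\ref{thm:main} applies to hypergraphs whose slack is bounded under every ordering of the vertices.

\begin{example}
Let $t=2^K$. Partition a large set of $n$ vertices into $X,Y,Z$ with $|X|=|Y|$ and $|Z|=2t+2k$. The edges of $G$ are the $k$-sets that meet $Z$ or contain an even number of vertices of $X$.
\end{example}

Here $\delta_{k-1}(G)\ge|X|+|Z|-k=n/2+t$, so Theorem~\ref{thm:main} applies with $\alpha=1/2$. In $G-Z$, two edges sharing $k-1$ vertices have equally many vertices in $X$. Thus $G-Z$ violates the conclusion of Lemma~\ref{lem:conn}. By \eqref{eq:delete}, no ordering makes $G$ a $(2t+2k+2)$-Chv\'atal $k$-graph.

\subsection{Sharpness of Theorem~\ref{thm:main}}

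Zhang \cite{Zhang} showed that slack $k-2$ does not force Hamiltonicity. For $k=3$, we show that slack $k-1$ does not either. The construction refines a two-part example of Sch\"ulke \cite{Schuelke}. It has three families of edges that a Hamiltonian cycle must all visit, and too few vertices through which to travel between them.

\begin{example}\label{ex:counter}
Let $n$ be large and $u=\lfloor n/20\rfloor$. Split $[n]$ into consecutive intervals $J,X,T,Z,Y$, in this order, with
\[
|J|=2u,\qquad|X|=4u,\qquad|T|=3u,\qquad|Z|=4.
\]
We describe pairs and triples by the parts containing their vertices. The edges of $G$ avoiding $Z$ form three families:
\[
\cE_1:\ JJX,\ JJY;\qquad
\cE_2:\ JTT,\text{ all triples in }X\cup T;\qquad
\cE_3:\ XYY,\ TYY,\ YYY.
\]
A triple meeting $Z$ is an edge if it has type $TTZ$ or $TZZ$, or if it avoids $T$ and does not have type $XXZ$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
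Let $G$ be as in Example~\ref{ex:counter}. Its small codegrees are as follows.
\[
\begin{array}{c|ccccc}
\text{pair}&JX,\ JY&JT&TZ&XX,\ XT&TT\\\hline
\text{codegree}&2u+3&3u-1&3u+2&7u-2&9u+2
\end{array}
\]
Every other pair forms an edge with each remaining vertex of $Y$, and so has codegree greater than $n/2+2$. In particular, $\delta_2(G)=2u+3\ge n/10$. For $i<\min\{a,(n-1)/2\}$, the inequality $c_i(\{a\})\ge i+2$ follows by listing the degrees in $L(\{a\})$.
\begin{itemize}
\item If $a\in J$, then $i<2u$ and all degrees are at least $2u+3$.
\item If $a\in X$, then $i<6u$. There are $2u$ degrees equal to $2u+3$, and the rest are at least $7u-2$.
\item If $a\in T$, then $i<9u$. The smallest $2u+4$ degrees are at least $3u-1$, the next $4u$ equal $7u-2$, and the rest are at least $9u+2$.
\item If $a\in Z$, there are $3u$ degrees equal to $3u+2$, and the rest exceed $n/2+2$.
\item If $a\in Y$, there are $2u$ degrees equal to $2u+3$, and the rest exceed $n/2+2$.
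\end{itemize}

Suppose that $C$ is a Hamiltonian cycle. Each vertex lies in three of its $n$ edges, so at most $12$ of these edges meet $Z$. We first show that $C$ uses all three families. Every $e\in\cE_2\cup\cE_3$ has $2|e\cap J|\le|e\cap T|$, so avoiding $\cE_1$ would give $2|J|\le|T|+O(1)$. Every $e\in\cE_1\cup\cE_3$ has at most one vertex in $X\cup T$, so avoiding $\cE_2$ would give $21u\le n+O(1)$. Every $e\in\cE_1\cup\cE_2$ has at most one vertex in $Y$, so avoiding $\cE_3$ would give $3|Y|\le n+O(1)$. All three inequalities are false.

Deleting $Z$ breaks $C$ into segments. No pair lies in edges from two different families, so each segment uses at most one family. Hence there are distinct segments $P_1,P_2,P_3$ such that $P_i$ has at least one edge and all its edges lie in $\cE_i$. Each of the three arcs of $C$ between them contains a vertex of $Z$.

Call a pair \emph{inner} if it has type $XX$, $XT$, $TT$, $JT$ or $TZ$. All consecutive pairs of $P_2$ are inner, and no consecutive pair of $P_1$ or $P_3$ is inner. In an edge containing an inner pair, every pair is inner or has type $ZZ$. So when we leave $P_2$ along $C$ in either direction, the first consecutive pair that is not inner has type $ZZ$. Both arcs next to $P_2$ therefore contain at least two vertices of $Z$. This gives $|Z|\ge2+2+1$, a contradiction.
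\end{proof}

Our proof of Theorem~\ref{thm:main} relies on the minimum codegree throughout, and we have not tried to optimise $K$. Without that hypothesis we obtain only the slack $n^{1-c}$ of Corollary~\ref{cor:poly}. The following weakening of Zhang's conjecture remains open.

\begin{conjecture}\label{conj}
For every $k\ge3$ there is an integer $t_k$ such that every sufficiently large $t_k$-Chv\'atal $k$-graph is Hamiltonian.
\end{conjecture}

By Theorem~\ref{thm:counter}, one must take $t_3\ge3$. By Theorem~\ref{thm:main}, for $t\ge2^K$ every large non-Hamiltonian $t$-Chv\'atal $k$-graph has minimum codegree less than $t^{-1/K}n$.

\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels}, J. Combin. Theory Ser. A 119 (2012), 1200--1215.

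\bibitem{Chvatal} V. Chv\'atal, \emph{On Hamilton's ideals}, J. Combin. Theory Ser. B 12 (1972), 163--168.

\bibitem{Dirac} G. A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) 2 (1952), 69--81.

\bibitem{Erdos} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964), 183--190.

\bibitem{Han} J. Han, \emph{Decision problem for perfect matchings in dense $k$-uniform hypergraphs}, Trans. Amer. Math. Soc. 369 (2017), 5197--5218.

\bibitem{KK} G. Y. Katona and H. A. Kierstead, \emph{Hamiltonian chains in hypergraphs}, J. Graph Theory 30 (1999), 205--212.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{LSM} R. Lang and N. Sanhueza-Matamala, \emph{A hypergraph bandwidth theorem}, arXiv:2412.14891.

\bibitem{LM} A. Lo and K. Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs Combin. 31 (2015), 679--712.

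\bibitem{MR} M. Molloy and B. Reed, \emph{Near-optimal list colorings}, Random Structures Algorithms 17 (2000), 376--402.

\bibitem{Posa} L. P\'osa, \emph{A theorem concerning Hamilton lines}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 225--226.

\bibitem{RRSApprox} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs}, Combinatorica 28 (2008), 229--260.

\bibitem{RRSMatch} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A 116 (2009), 613--636.

\bibitem{RRS3} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{Dirac-type conditions for Hamiltonian paths and cycles in $3$-uniform hypergraphs}, Adv. Math. 227 (2011), 1225--1299.

\bibitem{Schuelke} B. Sch\"ulke, \emph{A pair degree condition for Hamiltonian cycles in $3$-uniform hypergraphs}, arXiv:1910.02691.

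\bibitem{Zhang} L.-M. Zhang, \emph{A Chv\'atal-type codegree condition for Hamiltonian cycles in $k$-uniform hypergraphs}, arXiv:2609.08613.

\end{thebibliography}

\end{document}
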